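\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{A limit on the melting temperature of the Wigner solid at $\nu=1/7$ and 1/9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the melting temperature of the 2-D Wigner solid in the lowest Landau level without using a trial ground state, the harmonic approximation, or any property of the competing quantum Hall liquid. The bound combines the dislocation stability criterion with an exact inequality for the shear modulus, valid at all temperatures. A clean solid cannot exist above $0.0039\,e^2/\epsilon\ell$ at $\nu=1/7$ or above $0.0033\,e^2/\epsilon\ell$ at $\nu=1/9$. For a layer of rms thickness 10 nm at the density of the luminescence experiments, the limit is about 600 mK. The standard rigid-orbital Hartree-Fock modulus exceeds our inequality at both filling factors.
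\end{abstract}

\maketitle

Two-dimensional electrons in a strong magnetic field can lower their Coulomb energy by forming either a Wigner solid or a fractional quantum Hall liquid. Below filling factor $\nu=1/5$, transport at the lowest temperatures finds an insulator \cite{jiang90}, usually identified as the pinned solid. Warmer samples behave differently. Luminescence spectra taken at 400--600 mK show liquid-like features at $\nu=1/7$ and 1/9 \cite{buhmann}, and cleaner samples have since shown resistance minima at these and nearby fractions at elevated temperatures \cite{pan02,chung22}.

Price, Zhu, Platzman, and Louie \cite{price93} proposed that the solid melts into the liquid. They compared the free energy of harmonic magnetophonons with that of an ideal gas of magnetorotons and, after adjusting for disorder, estimated a melting temperature $T_m$ of about 400 mK. The estimate depends on the roton gap and on the difference between the two ground-state energies, and neither is settled. At $\nu=1/9$ the roton gap collapses in one composite-fermion calculation and reopens in a better one \cite{kamilla}. Some studies favor a solid ground state at both fillings \cite{lam84,yang01}, while a more recent one favors the liquid \cite{zuo20}.

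In this paper we find a temperature by which the solid must have melted, whatever the values of these quantities. We prove that the shear modulus of any state in the lowest Landau level is smaller than an explicit function of the density, the field, and the layer profile. Since a solid needs a minimum modulus to keep its dislocations bound, this limits $T_m$, whether melting is continuous or first order. The limit has no adjustable parameters. It is one-sided, and it does not decide which phase is the ground state.

Earlier calculations of $T_m$ have all relied on approximations or on finite systems. Chan and MacDonald \cite{chan94} repeated the free-energy comparison with fractionally charged quasiparticles, and found a strong sensitivity to the gap and to the ground-state energies. Path-integral simulations have also been reported \cite{he05}. Thouless \cite{thouless78} inserted the zero-temperature modulus of the classical lattice \cite{bonsall77}, $\mu_{cl}=0.245065\,n^{3/2}e^2/\epsilon$, into the dislocation criterion. Quantum corrections to this modulus have been obtained from rigid Gaussian orbitals \cite{maki83} and from the energies of composite-fermion crystals \cite{archer13}. Xia {\it et al.}\ \cite{xia26} recently fitted melting curves in higher Landau levels using Hartree-Fock moduli and two parameters. They regard the unrenormalized estimate as an upper bound, because thermal fluctuations soften the lattice. We know of no earlier explicit bound for the fully correlated solid. Our strategy follows that of Hazra, Verma, and Randeria \cite{hazra19}, who limited the transition temperature of a 2-D superconductor by bounding its stiffness.

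We consider spin-polarized electrons of density $n$ in the lowest Landau level, with a uniform background and no disorder. Until we restore units, lengths are measured in the magnetic length $\ell$ and energies in $e^2/\epsilon\ell$, so that $n=\nu/2\pi$. We set $k_B=1$. Let ${\bf R}_j$ be the guiding centers, and let $S({\bf k})=N^{-1}\langle|\sum_je^{i{\bf k}\cdot{\bf R}_j}|^2\rangle$ be their structure factor, with the peak at ${\bf k}=0$ omitted. For any isotropic function $f(k)$ define
\begin{equation}
E[f]=\frac12\int\frac{d^2k}{(2\pi)^2}\,f(k)\,[S({\bf k})-1].
\end{equation}
The energy per particle is $E[v]$, where $v(k)=V(k)e^{-k^2/2}$ and $V(k)$ is the Coulomb interaction averaged over a fixed subband wavefunction.

By a solid we mean a triangular lattice with one electron per cell, so that the lattice constant obeys $b^2=2/(\sqrt3\,n)$. This includes the composite-fermion crystals. We take one result from the theory of 2-D melting \cite{kthny}: a solid is stable against free dislocations only if its fully renormalized Lam\'e coefficients satisfy $4\mu(\mu+\lambda)b^2/(2\mu+\lambda)\ge16\pi T$. Since $(\mu+\lambda)/(2\mu+\lambda)\le1$, at every temperature where the solid exists
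\begin{equation}
T\le\frac{\mu(T)}{2\sqrt3\,\pi n}.
\label{kt}
\end{equation}
A first-order transition can only remove the solid before equality is reached.

To bound $\mu(T)$, start from the exact density matrix of the solid at temperature $T$. The map $(X_j,Y_j)\to(e^{\eta}X_j,e^{-\eta}Y_j)$ preserves the guiding-center commutators, so it is a unitary transformation within the Landau level. It produces a state with a sheared lattice and the same entropy. By the variational principle, the resulting increase in energy density is at least the true increase in free energy density, $2\mu\eta^2$.

In $E[v]$ the map replaces $k^2$ by $k^2(\cosh2\eta+\sinh2\eta\cos2\theta)$ in the argument of $v$, where $\theta$ is the direction of ${\bf k}$. We expand to second order, and average over the sign of $\eta$ and over two sets of axes $45^\circ$ apart. The change in $v$ is then $-\eta^2w/4$, where
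\begin{equation}
w(k)=-\left(k^2\frac{d^2}{dk^2}+3k\frac{d}{dk}\right)v(k).
\end{equation}
Therefore
\begin{equation}
\mu(T)\le\mu_\infty\equiv-\frac n8\,E[w].
\label{born}
\end{equation}
The quantity $\mu_\infty$ is the guiding-center, or high-frequency, shear modulus known from the theory of the liquid \cite{haldane11,golkar16}. It still contains the unknown structure factor. To remove this we treat $w$ as a fictitious interaction and bound its energy from below, in the manner of Onsager and of Lieb and Narnhofer \cite{onsager}.

Two inequalities hold in every state. Because $S\ge0$,
\begin{equation}
E[f]\ge-\frac12\int\frac{d^2k}{(2\pi)^2}f(k)\qquad\text{if } f(k)\ge0\text{ for all }k.
\label{first}
\end{equation}
Next, $E[f]+nf(0)/2$ is the pair energy per particle without the background. The eigenvalues of the pair interaction are the pseudopotentials \cite{haldane83} $f_m=(2\pi)^{-2}\int d^2k\,f(k)e^{-k^2/2}L_m(k^2)$, and the Pauli principle allows only odd $m$. Hence
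\begin{equation}
E[f]\ge-\frac n2f(0)\qquad\text{if } f_m\ge0\text{ for all odd }m.
\label{second}
\end{equation}
We will divide $w$ into a long-range part that obeys (\ref{first}) and a short-range part that obeys (\ref{second}).

The division is easiest when the interaction is written as a sum of Gaussians. Let $P(\zeta)$ be the distribution of the separation $\zeta$ of two electrons normal to the layer. We assume that $P$ is nonincreasing in $|\zeta|$, as it is for zero thickness and for Gaussian, square-well, and Fang-Howard \cite{fang66} profiles. Fourier transforming $(r^2+\zeta^2)^{-1/2}=(4\pi)^{-1/2}\int_0^\infty dx\,x^{-3/2}e^{-(r^2+\zeta^2)/4x}$ gives
\begin{equation}
v=2\sqrt\pi\int_0^\infty\phi\,g\,dx,\qquad
\phi(x)=x^{-1/2}\int d\zeta\,P(\zeta)\,e^{-\zeta^2/4x},
\end{equation}
where $g=e^{-k^2s}$ and $s=x+\frac12$. Primes will denote $d/dx$. Since $(k^2\partial_k^2+3k\partial_k)g=4(s^2g')'$,
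\begin{equation}
w=-8\sqrt\pi\int_0^\infty\phi\,(s^2g')'\,dx.
\end{equation}
We also need $\psi\equiv-2s^2\phi'$. The kernel $x^{-1/2}e^{-\zeta^2/4x}$ obeys the diffusion equation, so one integration by parts in $\zeta$ gives
\begin{equation}
\psi=\psi_0H,\qquad\psi_0=s^2x^{-3/2},\qquad
H(x)=\int d\zeta\left(-\zeta\frac{dP}{d\zeta}\right)e^{-\zeta^2/4x}.
\label{psi}
\end{equation}
The weight $-\zeta\,dP/d\zeta$ is nonnegative and integrates to one. Thus $H$ is nondecreasing, $0<H\le1$, and $\phi$ is decreasing. At zero thickness $H=1$.

Now choose a point $x_0>0$, and for $x>x_0$ use the identity
\begin{equation}
-2\phi\,(s^2g')'=\psi'g-C',\qquad C\equiv2\phi s^2g'+\psi g.
\label{parts}
\end{equation}
This gives $w=w^>+w^<$, with
\begin{equation}
w^>=4\sqrt\pi\int_{x_0}^\infty\psi'g\,dx,\qquad
w^<=4\sqrt\pi\left[C(x_0)-2\int_0^{x_0}\phi\,(s^2g')'\,dx\right].
\end{equation}
The pseudopotentials of $w^<$ are found by replacing $g$ with its own pseudopotentials,
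\begin{equation}
g_m(x)=\frac{x^m}{4\pi(1+x)^{m+1}}.
\end{equation}

For $m=1$ we have $(s^2g_1')'=-3xs/[4\pi(1+x)^4]\le0$. Replacing $\phi$ under the integral by its smallest value $\phi(x_0)$ then gives
\begin{equation}
w_1^<\ge4\sqrt\pi\left[\psi(x_0)g_1(x_0)+\frac{\phi(x_0)}{8\pi}\right]>0.
\end{equation}
For $m\ge3$, $C$ vanishes at $x=0$, and (\ref{parts}) gives $w_m^<=4\sqrt\pi\int_0^{x_0}\psi'g_m\,dx$. We may therefore apply (\ref{first}) to $w^>$ and (\ref{second}) to $w^<$ provided that
\begin{equation}
\psi'\ge0\ \text{ for }x>x_0,\qquad
\int_0^{x_0}\psi'g_m\,dx\ge0\ \text{ for }m=3,5,\ldots
\label{cond}
\end{equation}
The two quantities required are $w^<(k=0)=4\sqrt\pi\,\psi(x_0)$ and
\begin{equation}
\int\frac{d^2k}{(2\pi)^2}\,w^>=\frac1{\sqrt\pi}\int_{x_0}^\infty\frac{\psi'}{s}\,dx
=\frac{2}{\sqrt\pi}\left[\phi(x_0)-\frac{\psi(x_0)}{2x_0+1}\right].
\end{equation}
Inserting them in (\ref{born}), we obtain for any $x_0$ that satisfies (\ref{cond})
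\begin{equation}
\mu(T)\le\mu_\infty\le\frac{n}{8\sqrt\pi}
\left[\phi(x_0)+\left(\nu-\frac1{2x_0+1}\right)\psi(x_0)\right].
\label{main}
\end{equation}
The right-hand side no longer refers to the state or to the temperature.

Conditions (\ref{cond}) hold for every allowed profile when $x_0\ge6$. To see this, note that $\psi'\ge\psi_0'H$, and that
\begin{equation}
\psi_0'=\tfrac12x^{-5/2}\left(x+\tfrac12\right)\left(x-\tfrac32\right)
\end{equation}
changes sign only at $x=3/2$. This proves the first condition. For $m\ge3$ the function $h_m=Hg_m/g_3$ is positive and nondecreasing, so $\psi_0'(x)[h_m(x)-h_m(3/2)]\ge0$ for all $x$. It follows that
\begin{equation}
\int_0^{x_0}\psi'g_m\,dx\ge h_m(3/2)\int_0^{x_0}\psi_0'g_3\,dx.
\end{equation}
All of the remaining conditions thus reduce to the sign of one integral,
\begin{equation}
768\pi\int_0^{x_0}\psi_0'g_3\,dx
=39\arctan\sqrt{x_0}-\frac{\sqrt{x_0}\,(39+152x_0+153x_0^2)}{(1+x_0)^3},
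\end{equation}
which can be checked by differentiation. At $x_0=6$ the right-hand side is $46.145-46.126>0$, and it increases for larger $x_0$.

Take $x_0=6$ and $\nu\ge1/13$. Both terms in (\ref{main}) are then largest at zero thickness. Using (\ref{kt}) and restoring units, we find
\begin{equation}
\mu\le\frac{11+169\nu}{192\sqrt{6\pi}}\,\frac{ne^2}{\epsilon\ell},\qquad
T_m\le\frac{11+169\nu}{1152\pi\sqrt{2\pi}}\,\frac{e^2}{\epsilon\ell}.
\label{thin}
\end{equation}
In units of $e^2/\epsilon\ell$, this is $T_m\le0.00388$ at $\nu=1/7$ and $T_m\le0.00329$ at $\nu=1/9$.

A thick layer permits a better choice of $x_0$. Suppose that $p(\zeta)\equiv-\zeta^{-1}e^{2\zeta^2/3}\,dP/d\zeta$ is nondecreasing for $\zeta>0$. Setting $A=1/(4x)+2/3$ and $\zeta=t/\sqrt A$ in (\ref{psi}), we have
\begin{equation}
\psi\propto\frac{(x+1/2)^2}{(x+3/8)^{3/2}}\int_0^\infty dt\,t^2e^{-t^2}\,p\!\left(t/\sqrt A\right).
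\end{equation}
Both factors are nondecreasing in $x$, so $\psi'\ge0$ everywhere and (\ref{cond}) holds for every $x_0$. For a Gaussian charge profile of rms width $\sigma$, $P\propto e^{-\zeta^2/4\sigma^2}$, and $p$ is nondecreasing when $\sigma^2\ge3\ell^2/8$. For the Fang-Howard profile, $P\propto(3+3\beta|\zeta|+\beta^2\zeta^2)e^{-\beta|\zeta|}$ with $\beta=\sqrt3/\sigma$. Then $d\ln p/d\zeta=4\zeta/3-\beta^2\zeta/(1+\beta\zeta)$, which is nonnegative when $\sigma\ge3\ell/2$.

In these cases we choose $x_0=(1-\nu)/2\nu$, which removes the second term of (\ref{main}). The same choice is allowed for every profile when $\nu\le1/13$, because $x_0$ is then at least 6. With $a=(\pi n)^{-1/2}$,
\begin{equation}
\mu\le\frac{e^2n^{3/2}}{4\epsilon\sqrt{1-\nu}}\int d\zeta\,P(\zeta)\,
\exp\left[-\frac{\zeta^2}{(1-\nu)a^2}\right].
\label{thick}
\end{equation}
For the Gaussian profile this gives
\begin{equation}
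T_m\le\frac{1}{8\sqrt3\,\pi^{3/2}}\,\frac{e^2}{\epsilon\sqrt{(1-\nu)a^2+4\sigma^2}}.
\label{gauss}
\end{equation}

These limits on the modulus are nearly attained. At zero thickness and $\nu\to0$, the coefficient $1/4$ in (\ref{thick}) lies only 2\% above the classical value 0.245065. For $\sigma\gg a$ the interaction becomes $-q^2\ln r$, with $q^2=e^2/(\sqrt\pi\epsilon\sigma)$. The bound then tends to $nq^2/8$, which is exactly Tkachenko's modulus for a lattice with logarithmic forces \cite{tkachenko69}. The bound on $\mu_\infty$ also applies to liquids, which provides a check far from the classical regime. For a Laughlin state the single-mode gap at $k\to0$ is $4\nu\mu_\infty/[n(1-\nu)]$, and at $\nu=1/3$ this gap is about $0.15\,e^2/\epsilon\ell$ \cite{girvin86,golkar16}. This implies $\mu_\infty/n\approx0.075\,e^2/\epsilon\ell$, against our limit of $0.081\,e^2/\epsilon\ell$.

At $\nu=1/7$ and 1/9 the inequality is strong enough to exclude the usual quantum estimates of the modulus. Equation (\ref{thin}) requires
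\begin{equation}
\mu/\mu_{cl}\le1.141\quad(\nu=1/7),\qquad\mu/\mu_{cl}\le1.097\quad(\nu=1/9).
\label{ratio}
\end{equation}
Rigid Gaussian orbitals at zero thickness \cite{maki83} interact through $r^{-1}+r^{-3}+\frac92r^{-5}+\cdots$, apart from exponentially small exchange. Their lattice energy is $-0.7821\nu^{1/2}+0.2823\nu^{3/2}+0.107\nu^{5/2}+\cdots$. A pair potential $r^{-j}$ contributes $nj(j-2)/8$ times its energy per particle to the modulus, so $\mu/\mu_{cl}=1+1.083\nu+2.06\nu^2+\cdots$, and the omitted powers are positive. The terms shown give 1.20 and 1.15. The same rule applied to the energy of the correlated solid, $-0.7821\nu^{1/2}+0.2410\nu^{3/2}+0.087\nu^{5/2}$ \cite{chan94}, gives 1.17 and 1.12. All four values violate (\ref{ratio}). Such estimates hold the effective pair potential fixed under shear, whereas the electron wave packets lower their energy by deforming with the lattice.

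Table \ref{limits} gives the temperature limits for the GaAs parameters of Ref.~\cite{price93}, at the density of the luminescence experiment considered there. The widths are illustrative. The Fang-Howard estimate at this density is $\sigma\approx12$ nm with no depletion charge, and is smaller when depletion charge is present. At $\sigma=10$ nm, using the Fang-Howard profile in (\ref{thick}) raises the tabulated values by less than 3\%. A clean layer of this width therefore cannot be solid at 600 mK, the upper end of the luminescence range, however large the roton gap may be.

\begin{table}
\caption{Upper limits on $T_m$ in mK for $\epsilon=12.8$ and $a=22.9$ nm ($r_s=2.3$). The $\sigma=0$ column is from (\ref{thin}), and the others are from (\ref{gauss}).\label{limits}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu$ & $\sigma=0$ & $\sigma=5$ nm & $\sigma=10$ nm & $\sigma=15$ nm\\
\hline
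1/7 & 826 & 722 & 580 & 461\\
1/9 & 794 & 711 & 575 & 458
\end{tabular}
\end{ruledtabular}
\end{table}

The actual transition may lie well below these limits. Thermal softening reduces $T_m$ of the classical solid to about 60\% of the Thouless value \cite{morf79}, and a liquid of low free energy can intervene sooner. Our proof also omits disorder, which can pin the solid and stabilize local crystalline order, and it omits Landau-level mixing. We expect mixing to matter little here, although this is only an estimate. In the harmonic solid it changes the zero-point term $0.241\nu^{3/2}e^2/\epsilon\ell$ by a fraction of the order of that term divided by $\hbar\omega_c$. This fraction is $0.17r_s\nu^2$, which is below 1\% for the parameters of the table.

These results constrain the phase diagram proposed in Ref.~\cite{price93}. There the melting temperature scales with the roton gap, and its closeness to the Kosterlitz-Thouless temperature was left unexplained. We have shown that the scaling cannot continue beyond the limits (\ref{thin}) and (\ref{gauss}), which at $\nu=1/7$ and 1/9 exceed the Thouless value by less than 15\% and 10\%. Every region occupied by the clean Wigner solid, including any reentrant one, lies under these limits. If a comparison of free energies places the transition higher, the solid has already lost its rigidity before the crossing is reached. Whether the resulting fluid shows quantum Hall features is then a question about the liquid alone.

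\end{document}
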